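\documentclass[twoside,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Theorem}[equation]{Theorem}
\def\ad{{\operatorname{ad}}}
\def\End{{\operatorname{End}}}
\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\g{{\mathfrak g}}
\def\h{{\mathfrak h}}
\def\ft{{\mathfrak t}}
\def\A{{\mathscr A}}
\def\la{{\lambda}}
\def\al{{\alpha}}
\def\phi{{\varphi}}

\begin{document}
\title[Shapovalov determinants]{Shapovalov determinants without vertex operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Brundan and Kleshchev's formula for the Gram
determinants of the Shapovalov form on the integral basic representation
of an affine algebra of ADE type, twisted or untwisted.
A single conjugation formula produces vectors both in the integral form
and in its dual lattice. These turn out to be dual bases, and the Gram
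matrix can then be read off.
\end{abstract}
\maketitle

\section{Introduction}

Fix an affine Kac--Moody algebra $\g$ of one of the following types
$X_N^{(r)}$, and take the integers $\ell,k,\al,\beta$ from its column.
$$
\begin{array}{|l|l|l|l|l|l|l|l|l|}
\hline
X_N^{(r)}&A_{\ell}^{(1)}&D_{\ell}^{(1)}&E_{\ell}^{(1)}&
A_{2\ell-1}^{(2)}&A_{2\ell}^{(2)}&D_{\ell+1}^{(2)}&E_6^{(2)}&D_4^{(3)}\\
\hline
\ell&\geq 1&\geq 4&6,7,8&\geq 3&\geq 1&\geq 2&4&2\\
\hline
k&0&0&0&\ell-1&\ell&1&2&1\\
\hline
\al&\ell+1&4&9-\ell&2&1&2&1&1\\
\hline
\beta&1&1&1&\ell&2\ell+1&2&3&2\\
\hline
\end{array}
$$
Following \cite{Kac}, write $e_j,f_j$ $(0\le j\le\ell)$ for the Chevalley
generators, $W$ for the Weyl group and $\delta$ for the null root.
Let $V=V(\Lambda_0)$ be the basic representation, with highest weight
vector $v$. Its integral form $V_\Z$ is the smallest subgroup containing
$v$ and stable under all $e_j^s/s!$ and $f_j^s/s!$.
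The Shapovalov form $(.\,,.)_S$ is the symmetric bilinear form on $V$ for
which $(v,v)_S=1$ and $e_j$ is adjoint to $f_j$. (The Hermitian version
has the same restriction to $V_\Z$.)

Put $k_i=\ell$ if $r\mid i$ and $k_i=k$ otherwise. For a partition
$\la=(1^{r_1}2^{r_2}\dots)$, define
$$
N_\la=\prod_{i\ge1}\binom{k_i+r_i-1}{r_i},\qquad
a_\la=N_\la\sum_{r\mid i}\frac{r_i}{\ell},\qquad
b_\la=N_\la\sum_{r\nmid i}\frac{r_i}{k},
$$
the last sum being empty when $r=1$. Let $a(d)$ and $b(d)$ be the sums of
the $a_\la$ and the $b_\la$ over all partitions $\la$ of $d$.
Our aim is a simpler proof of the following result of Brundan and
Kleshchev \cite{BK}.

\vspace{2mm}
\noindent
{\bf Main Theorem.} {\em For all $w\in W$ and $d\ge0$, the Shapovalov
form has Gram determinant $\al^{a(d)}\beta^{b(d)}$ on the
$(w\Lambda_0-d\delta)$-weight space of $V_\Z$. Moreover, with
$P(q)=\prod_{i\ge1}(1-q^i)^{-1}$ and $T(q)=\sum_{i\ge1}q^i/(1-q^i)$,
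\begin{align*}
\sum_{d\ge0}a(d)q^d&=T(q^r)P(q)^kP(q^r)^{\ell-k},\\
\sum_{d\ge0}b(d)q^d&=\bigl(T(q)-T(q^r)\bigr)P(q)^kP(q^r)^{\ell-k}.
\end{align*}}

This covers all weights of $V$ \cite[\S12.6]{Kac}. As explained in
\cite{BK}, types $A_\ell^{(1)}$ and $A_{2\ell}^{(2)}$ yield the Cartan
determinants of blocks of symmetric groups and Hecke algebras, and of
superblocks of their spin analogues.

The hard part of the theorem is to identify the lattice $V_\Z$.
In \cite{BK} this is done inside Lepowsky's twisted version \cite{Lep} of
the Frenkel--Kac construction \cite{FK}, extending work of De Concini,
Kac and Kazhdan \cite{CKK} and Chari and Jing \cite{CJ}. After the cocycles
have been normalized type by type, one expands products of arbitrarily many
vertex operators. One inclusion of lattices then follows by induction on
the dominance order, and the other from a divisibility lemma in \cite{CJ}.
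The refinements of the theorem by Hill \cite{Hill} and Tsuchioka \cite{Ts}
start from the same description of the lattice. Integral forms of lattice
vertex algebras are likewise studied by computing with vertex operators;
see \cite{DG,McR,HJ,GL}.

We replace all of this by one observation, which is easiest to state for
$r=1$. For $\xi$ in the weight lattice of $X_N$, conjugation by
$$
\Gamma^\pm_\xi(z)=\exp\sum_{m\ge1}(\xi\otimes t^{\pm m})\,z^m/m
$$
multiplies each real root vector by an integer power of $1-zt^{\pm1}$.
Hence $\Gamma_\xi^\pm(z)$ preserves $V_\Z$ as soon as it maps $v$ into
$V_\Z[[z]]$. A short calculation verifies this condition for
$\Gamma^-_\xi(z)$ when $\xi$ is a simple root, and so we get vectors in
$V_\Z$. The condition is trivial for $\Gamma^+_\xi(z)$ when $\xi$ is a
fundamental weight, and taking adjoints we get vectors in the dual lattice
of $V_\Z$. Since Schur functions are orthonormal, the two families contain
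dual bases, and this determines $V_\Z$. Apart from the general theory of
affine algebras, we need only the dimensions (\ref{dim}) of the complex
weight spaces.

Several ingredients are borrowed. The coefficients of $\Gamma_\xi^\pm(z)$,
for $\xi$ a root, are Garland's imaginary root vectors \cite{Gar}.
Lemma~\ref{vacuum} is a level one form of Garland's identity, proved by the
commutator argument familiar from \cite{FK} and \cite[Chapter 14]{Kac}.
Lemma~\ref{weyl} is a standard argument which also appears in
\cite[\S4]{BK}, and our last section is a condensed form of
\cite[\S5]{BK}. The dual Schur bases attached to a lattice and its dual
occur in Dong and Griess \cite[Proposition 3.6]{DG}, who use them to find
the dual of an integral form that is already known. What appears to be new
is their use, through Lemma~\ref{key}, to find the integral form itself.

\section{The affine algebras}

Let $\g'$ be the simple Lie algebra of type $X_N$, with Cartan subalgebra
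$\h'$. Identify $\h'$ with its dual by the invariant form $(.|.)$ for which
roots have square length $2$. Each node $j$ of $X_N$ has a simple root
$\al'_j$, a fundamental weight $\varpi_j$ and Chevalley generators
$E_j,F_j$, and diagram automorphisms act on $\g'$ by permuting these.
Let $\mu$ be a diagram automorphism of order $r$, let $\omega$ be the
root of unity $\exp(2\pi\sqrt{-1}/r)$, and let $\g'_n$ and $\h'_n$ be the
$\omega^n$-eigenspaces of $\mu$ on $\g'$ and $\h'$.
By \cite[Theorems 7.4 and 8.3]{Kac},
$$
\g=\bigoplus_{n\in\Z}\g'_n\otimes t^n\oplus\C c\oplus\C D,
$$
where $c$ is the canonical central element, $D$ acts as $t\,d/dt$, and
$$
[X\otimes t^m,Y\otimes t^n]=[X,Y]\otimes t^{m+n}
+\delta_{m,-n}\frac mr(X|Y)c.
$$
The Cartan subalgebra is $\h=\h'_0\oplus\C c\oplus\C D$. For $X\in\g'$ and
$n\in\Z$, put
$$
X(n)=\sum_{s=0}^{r-1}\omega^{-ns}\mu^s(X)\otimes t^n.
$$
Each real root space of $\g$ is spanned by some $X(n)$ with $X$ a root
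vector of $\g'$. The root space of $n\delta\ne0$ is $\h'_n\otimes t^n$, and
we set $\ft^\pm=\bigoplus_{\pm n>0}\h'_n\otimes t^n$.
For $\xi,\eta\in\h'$, let
$(\xi|\eta)_m=\sum_{s=0}^{r-1}\omega^{-ms}(\mu^s\xi|\eta)$. Then
\begin{equation}\label{comm}
[\xi(m),\eta(n)]=m\delta_{m,-n}(\xi|\eta)_m\,c,\qquad
[\xi(m),X(n)]=(\xi|\eta)_m\,X(m+n),
\end{equation}
where in the second formula $X$ is a root vector with root $\eta$.

The nodes of $X_N$ moved by $\mu$ form $r$ copies of $A_k$, permuted
cyclically. No edge joins different copies, except for the middle edge in
type $A_{2\ell}^{(2)}$. Let $I$ consist of one of these copies together
with the fixed nodes, so that $I$ is a set of orbit representatives. Put
$d_i=r$ if $i\in I$ is fixed, and $d_i=1$ otherwise. If $d_i\nmid n$ then
$\al_i'(n)=\varpi_i(n)=0$. The remaining $\al'_i(n)$ form a basis of
$\h'_n\otimes t^n$, and so do the remaining $\varpi_i(n)$. In particular
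$\dim\h'_n=k_n$. Also
\begin{equation}\label{dual}
(\varpi_i|\al'_j)_n=d_i\delta_{i,j}\qquad(i,j\in I,\ d_i\mid n).
\end{equation}
The numbering of \cite{Kac} identifies $I$ with $\{1,\dots,\ell\}$, except
in type $A_{2\ell}^{(2)}$, where $I=\{0,\dots,\ell-1\}$ and $0$ is a middle
node. For $i\in I$ we have $e_i=X_i(0)$, where
$$
X_i=E_i/d_i\quad(i\ne0),\qquad X_0=\sqrt2\,E_0,
$$
and $f_i$ is obtained in the same way from $F_i$.

If $r=3$, let $\nu$ be the diagram involution fixing the nodes in $I$;
otherwise let $\nu=1$. Then $\nu\mu\nu=\mu^{-1}$. Every $\mu$-orbit of
roots contains a root fixed by $\nu$, because any root of $D_4$ has equal
coefficients at two of the three end nodes. Let $\tau$ be the linear
antiautomorphism of $\g'$ interchanging $E_j$ and $F_{\nu(j)}$ for all $j$.
As $\tau\mu=\mu^{-1}\tau$, it extends to an anti-involution of $\g$ fixing
$\h$ pointwise, with
$$
\tau(X(n))=(\tau X)(-n).
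$$
We have $\tau(e_j)=f_j$ for $j\in I$, and we rescale the one remaining pair
of generators so that this holds for all $j$.

Call a vector $x\neq0$ in the root space of a real root $\gamma$
{\em normalized} if $[[x,\tau x],x]=2x$, that is, if
$[x,\tau x]=\gamma^\vee$. Each real root space contains exactly two
normalized vectors, which differ by a sign. The Chevalley generators are
normalized, and $\tau$ preserves the set of normalized vectors.

\begin{Lemma}\label{string}
Each Chevalley generator of $\g$ can be written as $X(n)$, where $X$ is a
root vector of $\g'$ whose root is fixed by $\nu$, and
\begin{itemize}
\item[(i)] each $X(m)$ is zero or normalized;
\item[(ii)] each bracket $[X(m),X(m')]$ is zero or four times a normalized
vector, and commutes with every $X(m'')$.
\end{itemize}
For $e_i$ with $i\in I$ one can take $X=X_i$.
\end{Lemma}

\begin{proof}
Applying $\tau$, we need only treat $e_j$. Write $e_j=X(n)$, with $X=X_j$
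if $j\in I$. For the remaining $j$ we can arrange that $\nu$ fixes the root
$\eta$ of $X$, since $(\mu X)(n)=\omega^nX(n)$. In all cases
$H=[X,\tau X]$ lies in $\h'$.

Suppose $X(m)\ne0$, and consider $[X(m),\tau(X(m))]\in\h$ modulo $\C c$.
If $\mu\eta=\eta$, then $X(m)=rX\otimes t^m$ and we get $r^2H$.
Otherwise only the terms $[\mu^sX,\mu^s\tau X]$ have a component in $\h'$,
and we get $H(0)$. Neither answer depends on $m$, and an element of $\h'_0$
acts on all the $X(m)$ by the same scalar. As $X(n)$ is normalized,
(i) follows.

The brackets in (ii) have weights in $2\al_j+\Z\delta$, whose square length
is four times that of $\al_j$. So they vanish unless $\g$ has type
$A_{2\ell}^{(2)}$ and $j=0$. In that case the two middle nodes give a
subalgebra $\mathfrak{sl}_3$ of $\g'$ on which $\tau$ is transposition.
In terms of its matrix units, $X(m)=\sqrt2(M_{12}+(-1)^mM_{23})\otimes t^m$,
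and so
$$
[X(m),X(m')]=2\bigl((-1)^{m'}-(-1)^m\bigr)M_{13}\otimes t^{m+m'}.
$$
For odd $s$, the vector $M_{13}\otimes t^s$ is normalized and commutes with
every $X(m'')$.
\end{proof}

\section{The basic representation}

The element $c$ acts on $V$ as $1$, and $\tau(x)$ is adjoint to $x$ for all
$x\in U(\g)$. Since $V_\Z$ is spanned by monomials in the $f_j^s/s!$
applied to $v$, we have $(v,V_\Z)_S=\Z$. Let $V_d$ denote the
$(\Lambda_0-d\delta)$-weight space of $V$; it is zero for $d<0$.
The multiplicity formula \cite[Proposition 12.13]{Kac}, valid for all the
types in our table, states that
\begin{equation}\label{dim}
\sum_{d\ge0}(\dim V_d)\,q^d=\prod_{n\ge1}(1-q^n)^{-\dim\h'_n}
=P(q)^kP(q^r)^{\ell-k}.
\end{equation}

Let $B_\Z$ be the tensor product of copies of the ring of symmetric
functions, one for each $i\in I$, and let $B=\C\otimes B_\Z$. Write
$h_n^{(i)}$ and $p_n^{(i)}$ for the complete symmetric functions and power
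sums in the $i$th factor, and give them degree $nd_i$. The degree $d$ part
of $B$ is denoted $B_d$. We use the following facts from
\cite[I.2--I.5]{Mac}. The $h_n^{(i)}$ freely generate $B_\Z$, the
$p_n^{(i)}$ freely generate $B$, and
$$
\sum_{n\ge0}h_n^{(i)}z^n=\exp\sum_{n\ge1}p_n^{(i)}z^n/n.
$$
The products of Schur functions form a homogeneous $\Z$-basis of $B_\Z$,
which we call the {\em Schur basis}. For the bilinear form
$\langle.\,,.\rangle$ making this basis orthonormal, multiplication by
$p_n^{(i)}$ is adjoint to $n\,\partial/\partial p_n^{(i)}$.

Define two isomorphisms of graded algebras
$\phi,\psi:B\to U(\ft^-)=S(\ft^-)$ by
$$
\phi(p_n^{(i)})=\al'_i(-nd_i)/d_i,\qquad
\psi(p_n^{(i)})=\varpi_i(-nd_i)/d_i.
$$
For $\xi\in\h'$, let
$\Gamma^\pm_\xi(z)=\exp\sum_{m\ge1}\xi(\pm m)z^m/m$. Then for $i\in I$,
\begin{equation}\label{gamma}
\Gamma^-_{\al'_i}(z)=\sum_{n\ge0}\phi(h_n^{(i)})z^{nd_i},\qquad
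\Gamma^+_{\varpi_i}(z)=\sum_{n\ge0}\tau\psi(h_n^{(i)})z^{nd_i}.
\end{equation}

\begin{Lemma}\label{pairing}
For $f,g\in B$, we have $(\psi(g)v,\phi(f)v)_S=\langle g,f\rangle$.
The map $f\mapsto\phi(f)v$ is a bijection from $B_d$ to $V_d$. If $d>0$,
no non-zero vector of $V_d$ is killed by $\ft^+$.
\end{Lemma}

\begin{proof}
By (\ref{comm}) and (\ref{dual}), the element
$\tau\psi(p_n^{(i)})=\varpi_i(nd_i)/d_i$ of $\ft^+$ sends $\phi(f)v$ to
$\phi(n\,\partial f/\partial p_n^{(i)})v$. The first statement follows by
induction on the degree of $g$. Hence $f\mapsto\phi(f)v$ is injective, and
$\dim B_d=\dim V_d$ by (\ref{dim}). Finally, if $\ft^+$ kills $\phi(f)v$,
then all partial derivatives of $f$ vanish.
\end{proof}

\section{The integral form}

Let $\A$ be the ring of linear operators on $V$ which map $V_\Z$ into
itself.

\begin{Lemma}\label{weyl}
Weight spaces of $V_\Z$ with $W$-conjugate weights are isometric.
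If $x$ is normalized, then $x^s/s!\in\A$ for all $s\ge0$.
\end{Lemma}

\begin{proof}
The operator $n_j=\exp(e_j)\exp(-f_j)\exp(e_j)$ and its inverse lie in
$\A$. Conjugation by $n_j$ acts on $\g$ as the automorphism
$\exp(\ad\,e_j)\exp(-\ad\,f_j)\exp(\ad\,e_j)$, and both maps permute weight
spaces by the $j$th simple reflection \cite[\S3.8]{Kac}. They come from the
matrix $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ in the
corresponding $SL_2$, where $\tau$ is transposition. This matrix is
orthogonal. So $n_j$ is an isometry, and the automorphism commutes with
$\tau$ and therefore permutes the normalized vectors. As every real root is
$W$-conjugate to a simple root, every normalized vector is conjugate to some
$\pm e_i$ under a product of the $n_j$.
\end{proof}

The next lemma is the heart of the proof.

\begin{Lemma}\label{key}
Let $\xi$ be an element of the weight lattice of $X_N$ fixed by $\nu$, and
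let $\Gamma=\Gamma_\xi^\pm(z)$. If $\Gamma v\in V_\Z[[z]]$, then
$\Gamma\in\A[[z]]$.
\end{Lemma}

\begin{proof}
The lattice $V_\Z$ is spanned by vectors $g_1\cdots g_mv$, where each $g_i$
is a divided power of a Chevalley generator, and
$$
\Gamma g_1\cdots g_mv=(\Gamma g_1\Gamma^{-1})\cdots
(\Gamma g_m\Gamma^{-1})\,\Gamma v.
$$
So it is enough to show that $\exp(y\,\Gamma x\Gamma^{-1})\in\A[[y,z]]$ for
each Chevalley generator $x$, where $y$ is another formal variable.

Write $x=X(n)$ as in Lemma~\ref{string}, and let $\eta$ be the root of $X$.
By (\ref{comm}), we have
$\Gamma x\Gamma^{-1}=\sum_{s\ge0}\kappa_sz^sX(n\pm s)$, where
$$
\sum_{s\ge0}\kappa_sz^s=\exp\sum_{m\ge1}(\xi|\eta)_{\pm m}\frac{z^m}m
=\prod_{j=0}^{r-1}(1-\omega^{\mp j}z)^{-(\mu^j\xi|\eta)}.
$$
The exponents are integers. When $r=3$, those for $j=1$ and $j=2$ agree,
because $\nu$ fixes $\xi$ and $\eta$ and inverts $\mu$. So the series is a
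product of integer powers of $1-z$, $1+z$ and $1+z+z^2$, and all the
$\kappa_s$ are integers.

Put $x_s=y\kappa_sz^sX(n\pm s)$. By Lemma~\ref{string}(ii) and the
Campbell--Hausdorff formula,
$$
\exp\Bigl(\sum_{s\ge0}x_s\Bigr)=\exp(x_0)\exp(x_1)\cdots
\prod_{s<s'}\exp\bigl(-\tfrac12[x_s,x_{s'}]\bigr).
$$
By Lemma~\ref{string}, each exponent on the right is an integer times a
monomial in $y,z$ times a normalized vector. So each factor lies in
$\A[[y,z]]$ by Lemma~\ref{weyl}.
\end{proof}

\begin{Lemma}\label{vacuum}
For $i\in I$, we have $\Gamma^-_{\al'_i}(z)v\in V_\Z[[z]]$.
\end{Lemma}

\begin{proof}
Let $x=X_i(n_0)$, where $n_0=0$ if $i=0$ and $n_0=d_i$ otherwise.
Its root $\gamma=\al_i+n_0\delta$ is positive, and its coroot
$\gamma^\vee=[x,\tau x]$ is $\al_0^\vee$ in the first case and
$\al_i^\vee+c$ in the second. Either way $\Lambda_0(\gamma^\vee)=1$.
So the vector $v'=\tau(x)v$ satisfies $xv'=v$. It is killed by $\ft^+$,
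since $\Lambda_0-\gamma+m\delta=s_\gamma(\Lambda_0+m\delta)$ is not a weight
of $V$ for $m>0$.

Put $u_n=X_i(n_0-n)v'\in V_n$. These vectors lie in $V_\Z$ by
Lemmas~\ref{string}(i) and~\ref{weyl}. We have $u_0=v$, and $u_n=0$ for
$n<0$. By (\ref{comm}), the series $u(z)=\sum_{n\ge0}u_nz^n$ satisfies
$$
\xi(m)u(z)=(\xi|\al'_i)_m\,z^mu(z)\qquad(\xi\in\h',\ m>0),
$$
and $\Gamma^-_{\al'_i}(z)v$ satisfies the same equations. If the two series
were different, the first non-zero coefficient of their difference would
lie in some $V_n$ with $n>0$ and be killed by $\ft^+$. This contradicts
Lemma~\ref{pairing}.
\end{proof}

We can now identify the lattice.

\begin{Theorem}\label{lattice}
For $f\in B_d$, we have $\phi(f)v\in V_\Z$ if and only if $f\in B_\Z$.
\end{Theorem}

\begin{proof}
Lemma~\ref{key} applies to $\Gamma^-_{\al'_i}(z)$ by Lemma~\ref{vacuum}, and
to $\Gamma^+_{\varpi_i}(z)$ because this series fixes $v$. By (\ref{gamma}),
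both $\phi(B_\Z)$ and $\tau\psi(B_\Z)$ therefore act by operators in $\A$.
The first of these facts gives the ``if'' part. Conversely, suppose that
$\phi(f)v\in V_\Z$. For each $g$ in the Schur basis, the coefficient of $g$
in $f$ is
$$
\langle g,f\rangle=(\psi(g)v,\phi(f)v)_S
=\bigl(v,\tau\psi(g)\,\phi(f)v\bigr)_S\in(v,V_\Z)_S=\Z.
$$
So $f\in B_\Z$.
\end{proof}

\section{The determinant}

Let $C$ be the linear operator on $\h'$ with $C\varpi_j=\al'_j$ for all
nodes $j$ of $X_N$. Its matrix is the Cartan matrix of $X_N$, so it is
diagonalizable and commutes with $\mu$.

\begin{Lemma}\label{det}
The determinant of $C$ on $\h'_n$ is $\al$ if $r\mid n$, and $\beta$
otherwise.
\end{Lemma}

\begin{proof}
For $r\nmid n$, use the basis of $\h'_n\otimes t^n$ given by the
$\varpi_i(n)$ with $i\in I$ not fixed by $\mu$. Outside type
$A_{2\ell}^{(2)}$, the matrix of $C$ is the Cartan matrix of $A_k$, with
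determinant $k+1=\beta$. In type $A_{2\ell}^{(2)}$, the relation
$(\mu\varpi_0)(n)=-\varpi_0(n)$ changes one corner entry from $2$ to $3$,
and the determinant becomes $(\ell+1)+\ell=\beta$. The statement for
$\h'_0$ follows, since $\det C=\al\beta^{r-1}$ in every column of the table.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
By Lemma~\ref{weyl} we may take $w=1$. By Lemma~\ref{pairing} and
Theorem~\ref{lattice}, the vectors $\phi(f)v$, for $f$ of degree $d$ in the
Schur basis, form a $\Z$-basis of $V_\Z\cap V_d$. Moreover
$$
(\phi(g)v,\phi(f)v)_S=\langle\psi^{-1}\phi(g),f\rangle.
$$
So the Gram matrix is the matrix of $\psi^{-1}\phi$ on $B_d$ in the Schur
basis. Its determinant is that of $\phi\psi^{-1}$ on the degree $d$ part of
$S(\ft^-)$, and $\phi\psi^{-1}$ is the algebra automorphism induced by the
action of $C$ on $\ft^-$.

For each $i\ge1$, choose a basis of $\h'_{-i}\otimes t^{-i}$ consisting of
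$k_i$ eigenvectors of $C$, and call these the variables of degree $i$.
The monomials in the variables form a basis of eigenvectors for
$\phi\psi^{-1}$. Given $\la=(1^{r_1}2^{r_2}\dots)$, there are $N_\la$
monomials having $r_i$ factors of degree $i$ for every $i$. By symmetry,
each variable of degree $i$ occurs in them $r_iN_\la/k_i$ times altogether.
By Lemma~\ref{det}, the product of their eigenvalues is
$\al^{a_\la}\beta^{b_\la}$. Multiplying over the partitions $\la$ of $d$
gives $\al^{a(d)}\beta^{b(d)}$.

This count also shows how to obtain $a(d)$: choose one variable of degree
$i$ for each $i$ divisible by $r$, and count all their occurrences in the
monomials of degree $d$. For $b(d)$, do the same with the $i$ not divisible
by $r$. The monomials divisible by the $s$th power of a given variable of
degree $i$ have generating function $q^{is}P(q)^kP(q^r)^{\ell-k}$. Summing
over $s\ge1$, the occurrences of that variable have generating function
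$$
\frac{q^i}{1-q^i}\,P(q)^kP(q^r)^{\ell-k}.
$$
Summing over $r\mid i$ and over $r\nmid i$ gives the two stated series.
\end{proof}

\end{document}
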